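# Tight Bounds for Differentially Private Range Subgraph Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

In differentially private range subgraph counting (DPRSC), the vertices of a private $n$-vertex graph carry $d$-dimensional attributes, and each query asks for the number of copies of a fixed pattern inside a box. For constant $d$ and constant privacy parameters, Chen, Bai and Peng (2026) placed the optimal error between $\log^{d-1}n$ and $\log^{2d+1/2}n$ times the sensitivity. Under pure privacy their upper bound is $\log^{3d+1/2}n$. We close both gaps: the optimal factor is
$$\Theta\Big(\varepsilon^{-1}\log^{2d+1/2}n\cdot\sqrt{\min\{\log n,\log(1/\delta)\}}\Big).$$
Our algorithm satisfies pure privacy and runs in expected polynomial time in every dimension. Its error scales with the largest number of copies sharing an edge of the input graph. Our lower bound holds at every value of this parameter, and comes from extending recent lower bounds for prefix sums to Kronecker products. When $d$ grows, $\log^{2d}n$ becomes $(1+\Theta(\log n)/d)^{2d}$ in both bounds.

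## 1 Introduction

Counts of small patterns, such as triangles and stars, are among the most common summaries of a network. An analyst often wants them for many subpopulations, each described by ranges of attributes such as age or location. Chen, Bai and Peng (2026), henceforth CBP, studied this task when the edges are private.

**Definition 1.1 (Range Subgraph Counting (RSC)).** Fix a connected pattern $H$ with $h\ge2$ vertices and $m_H$ edges. An *occurrence* of $H$ in $G$ is a subgraph isomorphic to $H$, and $f_H(G)$ is the number of occurrences. The input consists of an $n$-vertex graph $G=(V,E)$, attributes $\mathbf a:V\to\mathbb R^d$, and a set $Q$ of closed axis-parallel boxes. For each $q\in Q$, the task is to report $f_H(G_q)$, where $G_q$ is induced by $V_q=\{v:\mathbf a(v)\in q\}$.

The *error* of answers $\widetilde f_H(G_q)$ is $\max_{q\in Q}|\widetilde f_H(G_q)-f_H(G_q)|$.

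**Differential privacy perspective.** As in CBP, $V$, $\mathbf a$ and $Q$ are public.

**Definition 1.2 (Edge DP; Dwork et al., 2006; Nissim et al., 2007).** An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal A(G)\in S]\le e^\varepsilon\Pr[\mathcal A(G')\in S]+\delta$ for every event $S$ and all $G,G'$ that differ in one edge. The case $\delta=0$ is called *pure* DP, or $\varepsilon$-DP.

The *local sensitivity* $\mathrm{LS}(G)$ is the largest change in $f_H(G)$ caused by adding or deleting one edge. The *global sensitivity* is $\mathrm{GS}=\max_G\mathrm{LS}(G)=\Theta(n^{h-2})$. The *down sensitivity* (Chen and Zhou, 2013) considers deletions only:
$$\mathrm{DS}(G)=\max\Big\{1,\ \max_{e\in E}\big(f_H(G)-f_H(G-e)\big)\Big\}\le\max\{1,\mathrm{LS}(G)\}.$$

The main theorem of CBP gives an $(\varepsilon,\delta)$-DP algorithm with error
$$O\Big(\varepsilon^{-1}\,\widetilde{\mathrm{HS}}(G)\,\sqrt{(\varepsilon+\log(1/\delta))\log(n|Q|)}\,\log^{2d}n\Big),$$
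where $\widetilde{\mathrm{HS}}(G)$ is a private overestimate of $\mathrm{LS}(G)$. Under pure DP they obtain $O(\varepsilon^{-1}\mathrm{GS}\sqrt{\log(n|Q|)}\log^{3d}n)$. Both bounds hide a factor $2^{O(d)}$. Their lower bound is $\Omega(\mathrm{GS}\log^{d-1}n)$ for constant $d$, and $2^{\Omega(d)}\mathrm{GS}$ for $d=O(\log n)$. This leaves open the exponent of $\log n$, and whether pure privacy costs a factor $\log^{\Omega(d)}n$.

### 1.1 Our contribution

Throughout, $\log$ has base 2 and $\log(1/0)=\infty$. Hidden constants depend only on $H$, and also on $d$ when $d$ is declared constant. Let
$$\Phi_c(n,d)=\Big(1+\frac{c\log n}{d}\Big)^{2d}.$$

**Upper bound.** We give a pure DP algorithm that adapts to the down sensitivity.

**Theorem 1.3 (Pure DPRSC).** *For every $H$ there is a constant $C$ such that the following holds for all $d\ge1$ and $\varepsilon>0$. There is an $\varepsilon$-DP algorithm for RSC whose error on every input is*
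$$O\left(\frac{\mathrm{DS}(G)\cdot\Phi_C(n,d)\cdot\log n}{\varepsilon}\right)$$
*with probability at least $1-1/n$. Its expected running time is polynomial in $n,d,|Q|,\varepsilon$ and $1/\varepsilon$.*

For constant $d$, this lowers the pure-DP exponent from $3d+\frac12$ to $2d+1$ and replaces $\mathrm{GS}$ by $\mathrm{DS}(G)$. It also strengthens the main theorem of CBP in the standard regime $\delta=n^{-\Omega(1)}$: the same power of $\log n$ is reached with $\delta=0$, and with $\mathrm{DS}(G)$ in place of $\widetilde{\mathrm{HS}}(G)$. These two quantities can be far apart. For triangles in $K_{2,n-2}$, we have $\mathrm{DS}=1$ and $\mathrm{LS}=n-2$.

**Lower bound.** We prove a corresponding lower bound at every level of sensitivity.

**Theorem 1.4 (Lower Bound of DPRSC).** *For every $H$ there is $c>0$ such that the following holds for all sufficiently large $n$. Let*
$$d\ge1,\qquad 1\le\Delta\le\mathrm{GS},\qquad n^{-1/8}\le\varepsilon\le c\log n,\qquad 0\le\delta\le\tfrac12\min\{1,\varepsilon^2\}.$$
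*There are attributes, a set of at most $n$ queries, and a family of $n$-vertex graphs, each having $\mathrm{DS}(G)=\Theta(\Delta)$ and $\mathrm{LS}(G)=\Theta(\Delta)$, with the following property. If an $(\varepsilon,\delta)$-DP algorithm has error at most $\eta$ with probability at least $2/3$ on each graph of the family, then*
$$\eta=\Omega\left(\frac{\Delta\cdot\Phi_c(n,d)\cdot\sqrt{\log n\cdot\min\{\log n,\log(1/\delta)\}}}{\varepsilon}\right).$$

All constants $\varepsilon>0$ and $\delta\le1/2$ are covered, by replacing $\varepsilon$ with $\max\{\varepsilon,1\}$. For constant $d$ and $\delta\le n^{-\Omega(1)}$, the bound matches Theorem 1.3 for every $\Delta$. In the worst case over graphs, the dependence on $\delta$ is determined as well.

**Corollary 1.5 (Optimal Error).** *Let $d$ be constant, $n^{-1/8}\le\varepsilon\le1$ and $0\le\delta\le\varepsilon^2/2$. The optimal worst-case error of $(\varepsilon,\delta)$-DP algorithms for RSC, at success probability $2/3$, is*
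$$\Theta\Big(\varepsilon^{-1}\,\mathrm{GS}\cdot\log^{2d+1/2}n\cdot\sqrt{\min\{\log n,\log(1/\delta)\}}\Big).$$

*Table 1. The exponent of $\log n$ multiplying the sensitivity, for constant $d$ and $\varepsilon$.*

| Privacy | CBP lower bound | CBP upper bound | This paper (tight) |
|---|---|---|---|
| $\delta=0$ | $\max\{1,d-1\}$ | $3d+\frac12$ | $2d+1$ |
| $\delta=n^{-\Theta(1)}$ | $\max\{1,d-1\}$ | $2d+1$ | $2d+1$ |
| constant $\delta\in(0,\frac12)$ | $d-1$ | $2d+\frac12$ | $2d+\frac12$ |

### 1.2 Technical overview

Following CBP, we map occurrences to points in $\mathbb R^{2d}$ and store them in a range tree. Gaussian noise on the tree would be accurate enough, but it is not purely private. We replace the Gaussian potential by its infimal convolution with an $\ell_1$ penalty on the point weights. This makes the log-density Lipschitz in the directions that matter for privacy. A randomized rounding argument shows that it increases the total mass by only a constant factor. This step follows the approach of Fitzsimons (2026), who bounds a likelihood envelope of private multiplicative weights by Maurey's method.

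Our potential is convex. We can therefore minimize it over fractional packings of occurrences and still have a convex score. That score has low sensitivity on all graphs, and it agrees with the unconstrained potential on graphs of small down sensitivity.

For the lower bound, we place the two endpoints of each private edge in opposite orthants. A $d$-dimensional box then expresses a $2d$-dimensional prefix query. In one dimension, the optimal error for prefix queries was recently determined by Bairaktari, Dahl and Larsen (2026) and by Harrison and Leeman (2026). We start from the clipped four-ary tree score of Harrison and Leeman, which handles one coordinate. The remaining coordinates are handled by a linear map obtained from the dual of the $\gamma_2$ norm.

The obstacle is that the tree argument controls the noise in $L_1$, while the linear map is bounded in $L_2$. We therefore clip both before and after applying the map. Optimality of the dual solution shows that almost all of the signal survives.

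Other related work is discussed in Appendix A.

## 2 Preliminaries

We assume $n\ge h$. Let $\mathcal F$ be the set of occurrences of $H$ in the complete graph on $V$, and let $N=|\mathcal F|\le n^h$. The vector $\mathbf x(G)\in\{0,1\}^{\mathcal F}$ marks those present in $G$. For $\mathbf w\in\mathbb R^{\mathcal F}$, the *load* of an edge $e$ is $\sum_{F\ni e}w_F$. We write $\circ$ for the entrywise product and $\mathrm{clip}_b(t)=\max\{-b,\min\{b,t\}\}$. Running times assume exact arithmetic and exact samples from standard continuous distributions.

**Differential privacy.** Besides basic composition and post-processing, we use three known facts.

**Fact 2.1 (Group Privacy).** *If $\mathcal A$ is $(\varepsilon,\delta)$-DP and $x,x'$ are joined by a path of $K$ neighboring pairs, then* $\Pr[\mathcal A(x)\in S]\le e^{K\varepsilon}\Pr[\mathcal A(x')\in S]+\delta\frac{e^{K\varepsilon}-1}{e^\varepsilon-1}$.

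**Fact 2.2 (AboveThreshold; Dwork and Roth, 2014, Section 3.6).** *Let $g_0,g_1,\dots$ have sensitivity at most 1, and fix $T$. Draw $\xi\sim\mathrm{Lap}(2/\varepsilon)$ and $\xi_j\sim\mathrm{Lap}(4/\varepsilon)$ independently. Reporting the first $j$ with $g_j+\xi_j\le T+\xi$, or that there is none, is $\varepsilon$-DP.*

**Fact 2.3 (Sampling; Mangoubi and Vishnoi, 2022, Theorem 2.1, for a cube).** *Let $U$ be convex and $\Lambda$-Lipschitz on $[-\Gamma,\Gamma]^D$, and let $\zeta\in(0,1]$. One can sample from a density that is everywhere within a factor $e^{\pm\zeta}$ of the density proportional to $e^{-U}$ on this cube. The expected number of arithmetic operations and evaluations of $U$ is polynomial in $D$, $\Lambda\Gamma$ and $\log(1/\zeta)$.*

### 2.1 The factorization norm and the prefix matrix

We use the $\gamma_2$ norm through its dual formula (Lee, Shraibman and Špalek, 2008):
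$$\gamma_2(\mathbf M)=\max_{\|\mathbf u\|_2=\|\mathbf v\|_2=1}\|\mathbf M\circ\mathbf u\mathbf v^{\top}\|_{\mathrm{tr}},\tag{1}$$
where $\|\cdot\|_{\mathrm{tr}}$ is the sum of the singular values. The formula shows that passing to a submatrix cannot increase $\gamma_2$, and that $\gamma_2(\mathbf M\otimes\mathbf M')\ge\gamma_2(\mathbf M)\gamma_2(\mathbf M')$.

Let $\mathbf T_s$ be the $s\times s$ matrix whose $(r,i)$ entry is $\mathbf 1[i\le r]$. It is known that $\gamma_2(\mathbf T_s)=\Theta(\log s)$ (Matoušek, Nikolov and Talwar, 2020). Moreover, (1) gives $\gamma_2(\mathbf T_2)\ge\sqrt5/2>1$. Hence there is a universal $c_0\in(0,1]$ such that
$$\gamma_2(\mathbf T_s^{\otimes k})\ge(1+c_0\log s)^k\qquad\text{for all }s,k\ge1.\tag{2}$$

## 3 The Upper Bound

The algorithm has three steps:

1. Factor the queries through a public range tree.
2. Privately choose a bound $\tau$ on the edge loads.
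3. Sample noisy tree weights from a log-concave distribution.

We first treat $\tau$ as given. All proofs for this section are in Appendix B.

### 3.1 The algorithm for a given load bound

**Range tree construction.** Define $\mathbf A\in\{0,1\}^{Q\times\mathcal F}$ by $A_{q,F}=\mathbf 1[V(F)\subseteq V_q]$. The true answers are $\mathbf A\mathbf x(G)$. We split the tree at medians of the public set $\mathcal F$, which keeps its size polynomial in every dimension.

**Lemma 3.1.** *In time polynomial in $n,d,|Q|$ one can compute $0/1$ matrices with $\mathbf A=\mathbf L\mathbf R$, where $\mathbf R$ has $D=n^{O(1)}$ rows. Every row of $\mathbf L$ and every column of $\mathbf R$ has at most $B=\Phi_{3h}(n,d)$ ones.*

**The noise distribution.** Given $\lambda>0$ and $\ell\ge\ln(2N+1)$, set $\nu=\sqrt{2\ell}$ and $\sigma=2\nu\sqrt B/\lambda$. For $\mathbf z\in\mathbb R^D$, let
$$\psi(\mathbf z)=\min_{\mathbf u\in\mathbb R^{\mathcal F}}\left\{\frac{\|\mathbf z-\mathbf R\mathbf u\|_2^2}{2\sigma^2}+\lambda\|\mathbf u\|_1\right\}.$$
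This function is convex. Translating the minimizer gives
$$|\psi(\mathbf z+\mathbf R\mathbf u)-\psi(\mathbf z)|\le\lambda\|\mathbf u\|_1.\tag{3}$$

**Lemma 3.2.** *The function $e^{-\psi}$ is integrable. If $\mathbf Z$ has density proportional to it, then $\Pr[|\langle\mathbf v,\mathbf Z\rangle|>\sigma\nu]\le2e^{1-\ell}$ for every unit vector $\mathbf v$.*

**The score.** Let $P_\tau(G)$ be the polytope of vectors $\mathbf 0\le\mathbf w\le\mathbf x(G)$ under which every edge has load at most $\tau$. Define
$$U_G(\mathbf y)=\min_{\mathbf w\in P_\tau(G)}\big\{\psi(\mathbf y-\mathbf R\mathbf w)-\lambda\|\mathbf w\|_1\big\}.$$

**Lemma 3.3.** *The function $U_G$ is convex and has the following properties.*

1. *For every $e\notin E$, we have $U_{G+e}\le U_G\le U_{G+e}+2\lambda\tau$.*
2. *If $\mathrm{DS}(G)\le\tau$, then $U_G(\mathbf y)=\psi(\mathbf y-\mathbf R\mathbf x(G))-\lambda f_H(G)$.*

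### 3.2 The complete algorithm

One edge can change $\mathrm{DS}(G)$ drastically, so we do not estimate it. We instead find a $\tau$ that is valid after a few edge deletions. Let $\rho_t(G)$ be the minimum of $\sum_{e\in E}z_e$ over nonnegative $\mathbf z,\mathbf w$ subject to
$$w_F+\sum_{e\in F}z_e\ge1\ \text{ for each occurrence $F$ in }G,\qquad\sum_{F\ni e}w_F\le t\ \text{ for each }e\in E.$$

**Lemma 3.4.** *For $t\ge1$, the function $\rho_t$ has sensitivity at most 1, and it vanishes when $\mathrm{DS}(G)\le t$. One can delete at most $2m_H\rho_t(G)$ edges from $G$ to obtain a graph $G^\circ$ with $\mathrm{DS}(G^\circ)\le2t$.*

> **Algorithm 1: Pure DP Range Subgraph Counting**
>
> **Input:** $G,\mathbf a,H,Q,\varepsilon$.
>
> 1. Merge queries that have the same set $V_q$. Compute $\mathbf L,\mathbf R$ by Lemma 3.1.
> 2. Set $\varepsilon'=\varepsilon/3$, $J=\lceil\log N\rceil$ and $\ell_0=\ln(2n(J+2))$.
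> 3. Run AboveThreshold with privacy $\varepsilon'$ and $T=6\ell_0/\varepsilon'$ on $\rho_{2^j}(G)$ for $j=0,\dots,J$. Let $j$ be the reported index, or $J$ if there is none. Set $\tau=2^{j+1}$.
> 4. Set $\lambda=\varepsilon'/(2\tau)$ and $\ell=24m_H\ell_0+\ln(60nND|Q|)$. Define $\nu,\sigma,U_G$ as in Section 3.1, and set $\Gamma=N+\sigma\nu$.
> 5. Let $\pi_G$ be the density proportional to $e^{-U_G}$ on $[-\Gamma,\Gamma]^D$. Sample $\mathbf y$ from it by Fact 2.3, with $\zeta=\min\{1,\varepsilon'/2\}$.
> 6. **Return** $\mathbf L\mathbf y$.

Appendix B.3 shows that Algorithm 1 satisfies Theorem 1.3.

## 4 The Lower Bound

We prove a version of Theorem 1.4 that also tracks the number of queries.

**Theorem 4.1.** *For every $H$ there is $c>0$ such that the following holds for all sufficiently large $\bar n$ and all $n\ge\bar n$. Let $n^{-1/8}\le\varepsilon\le c\log\bar n$, and let $d,\Delta,\delta$ be as in Theorem 1.4. Then the conclusion of Theorem 1.4 holds with at most $\bar n$ queries and with*
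$$\eta=\Omega\Big(\varepsilon^{-1}\Delta\cdot\Phi_c(\bar n,d)\cdot\sqrt{\log\bar n\cdot\min\{\log\bar n,\log(1/\delta)\}}\Big).$$

### 4.1 The reduction

**From prefix counting to RSC.** Let $P=[s_1]\times\dots\times[s_{2d}]$, and let $K\ge1$ be an integer. A *histogram* is a vector $\mathbf x\in\{0,\dots,101K\}^P$. Two histograms are neighbors if their $\ell_1$ distance is 1. Put $\mathbf T_P=\mathbf T_{s_1}\otimes\dots\otimes\mathbf T_{s_{2d}}$, so that $(\mathbf T_P\mathbf x)_q=\sum_{p\le q}x_p$.

**Graph construction.** Assume $101K|P|\le\sqrt n/2$, and fix an integer $k$ with $h\le k\le n/2$. For each $p\in P$, create $101K$ *private pairs* of new vertices. The two vertices of each pair receive the attributes
$$(-p_1,\dots,-p_d)\qquad\text{and}\qquad(p_{d+1},\dots,p_{2d}).$$

As in CBP, we amplify the effect of a private edge with a *hub*: a $k$-clique whose vertices lie at the origin. If $k\le\sqrt n$, each pair has its own hub. Otherwise all pairs share one hub. Both vertices of a pair are joined to every vertex of its hub. Either case uses at most $n$ vertices, and we pad with isolated vertices.

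In the graph $G(\mathbf x)$, the first $x_p$ pairs of each $p$ are edges and the other pairs are non-edges. Neighboring histograms give neighboring graphs.

**Queries.** Identify $q\in P$ with the box $\prod_{i=1}^d[-q_i,q_{d+i}]$. This box contains every hub. It contains both vertices of a pair of $p$ exactly when $p\le q$ in all $2d$ coordinates.

**Lemma 4.2.** *Every $G(\mathbf x)$ has down sensitivity and local sensitivity $\Theta(k^{h-2})$. Suppose an $(\varepsilon,\delta)$-DP algorithm has error at most $\eta$ with probability at least $2/3$ on every $G(\mathbf x)$. Then some $(\varepsilon,\delta)$-DP mechanism estimates $\mathbf T_P\mathbf x$ within $O(1+\eta/k^{h-2})$ in $\ell_\infty$, with probability at least $2/3$ for every $\mathbf x$.*

### 4.2 The analysis

The main ingredient shows that tensoring the prefix matrix with any Boolean matrix multiplies the one-dimensional lower bound by the $\gamma_2$ norm of that matrix.

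**Theorem 4.3 (Product Lower Bound).** *Let $\mathbf M$ be a nonzero $0/1$ matrix, and let $L,K\ge1$ be integers satisfying*
$$K\varepsilon+4\le2^{-20}L\qquad\text{and}\qquad\delta\,\frac{e^{K\varepsilon}-1}{e^\varepsilon-1}\le\frac12.\tag{4}$$
*Let $\mathcal M$ be $(\varepsilon,\delta)$-DP on histograms with entries in $\{0,\dots,101K\}$, indexed by the columns of $\mathbf T_{4^L}\otimes\mathbf M$. Suppose that for every $\mathbf x$, we have $\|\mathcal M(\mathbf x)-(\mathbf T_{4^L}\otimes\mathbf M)\mathbf x\|_\infty\le\alpha$ with probability at least $2/3$. Then, with a universal constant,*
$$\alpha=\Omega\left(\gamma_2(\mathbf M)\cdot L^{3/2}\cdot\frac{K}{\sqrt{1+K\varepsilon}}\right).$$

**Proof sketch of Theorem 4.1.** Take $L=\Theta(\log\bar n)$ and $K\approx\varepsilon^{-1}\min\{\log\bar n,\log(1/\delta)\}$. Let $\mathbf M$ be the prefix matrix of the other $2d-1$ coordinates. Inequality (2) bounds $\gamma_2(\mathbf M)$, and Lemma 4.2 with $k^{h-2}=\Theta(\Delta)$ transfers Theorem 4.3 to graphs. Appendix C contains the full proofs.

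**Remark 4.4.** The same tools apply to ordinary point counting. For constant $d$ and $\varepsilon\le1$, the optimal $\varepsilon$-DP error for all prefix queries on unrestricted histograms over $[s]^d$ is $\Theta(\varepsilon^{-1}\log^{d+1}s)$ as $s\to\infty$. For the lower bound, use Theorem 4.3 with $L=\lfloor\log_4s\rfloor$, $K=\lfloor2^{-21}L/\varepsilon\rfloor$ and $\mathbf M=\mathbf T_s^{\otimes(d-1)}$. For the upper bound, apply the decomposition of Appendix B.1 to $[s]^d$ and release $\mathbf L(\mathbf R\mathbf x+\mathbf Z)$ with $\lambda=\varepsilon$ and $\ell=\Theta(\log s)$. Privacy follows from (3), and accuracy from Lemma 3.2.

## 5 Conclusion

We determined the worst-case error of DPRSC up to constant factors, for every pattern and every constant dimension. For $\delta\le n^{-\Omega(1)}$, one pure DP algorithm is optimal at all values of the down sensitivity.

Three questions remain open.

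- When $\delta=n^{-o(1)}$, we do not obtain the factor $\sqrt{\log(1/\delta)}$ together with $\mathrm{DS}(G)$. On individual graphs, Theorem 1.3 and the main theorem of CBP are then incomparable.
- For growing $d$, the constants $c$ and $C$ differ. In particular, the exponent of $n$ is undetermined for $d=\Omega(\log n)$, where the randomized-response algorithm of CBP can be more accurate than ours.
- Our running time is a polynomial of high degree, and we have not implemented the algorithm. A practical version would be valuable.

## A Other Related Work

**DP subgraph counting.** Our packing polytope is the edge analogue of the one used by Kasiviswanathan et al. (2013) for a single count. Rounding a linear program to approximate the distance to a low-sensitivity graph goes back to Blocki et al. (2013). Dong, Sun and Yi (2023) combine convex truncation with a privately chosen threshold to answer many join queries, under approximate DP and $\ell_2$ error.

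**DP range and linear queries.** The median recursion in Lemma 3.1 and its binomial analysis are classical (Bentley, 1980; Monier, 1980). Step 5 of Algorithm 1 is an exponential mechanism (McSherry and Talwar, 2007) with a convex score, as in Bassily et al. (2014) and Hopkins et al. (2022). Borgs et al. (2018) extend any pure DP algorithm from a subset of inputs to all inputs, without an efficiency guarantee. Lemma 3.3 gives an efficient extension of this kind for our problem. Fitzsimons (2026) and Zou (2026) obtain the square-root rate for general statistical queries under pure DP, the latter efficiently through sparse Laplace noise on the input. Measured in counts, that rate grows as the square root of the database size.

**DP lower bounds.** CBP use the discrepancy method of Muthukrishnan and Nikolov (2012). The $\gamma_2$ norm and its dual are established tools for privacy lower bounds; see Edmonds et al. (2020). Telescoping subtree extrema along a random path is due to Bairaktari and Larsen, in the first version of Bairaktari et al. (2026). The four-ary probes, the clipped martingale score and its comparison by group privacy are from Harrison and Leeman (2026). Their result essentially covers Theorem 4.3 for $\mathbf M=(1)$. Our addition is the extension to arbitrary $\mathbf M$, through Lemma C.1 and the second level of clipping.

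## B Deferred Proofs and Analysis from Section 3

### B.1 Proof of Lemma 3.1

Use the projection of CBP. Map $F\in\mathcal F$ to the point $(-\min_{v\in F}a_i(v),\ \max_{v\in F}a_i(v))_{i\le d}$, and map a box $\prod_i[l_i,r_i]$ to $(-l_i,r_i)_{i\le d}$. Then $A_{q,F}=1$ exactly when the point of $F$ is coordinatewise at most the point of $q$.

Let $b(t,k)=\sum_{i\le k}\binom ti$. We claim that every multiset $X$ of at most $2^t$ points in $\mathbb R^k$ has a list $\mathcal C(X,k)$ of at most $3^t$ subsets such that:

- each point lies in at most $b(t,k)$ members;
- each set $\{p\in X:p\le q\}$ is a disjoint union of at most $b(t,k)$ members.

If $t=0$ or $k=0$, take the single member $X$. Otherwise, sort $X$ by the last coordinate and split it into a lower part $X_0$ and an upper part $X_1$, each of size at most $2^{t-1}$. Concatenate $\mathcal C(X_0,k)$, $\mathcal C(X_1,k)$ and $\mathcal C(X_0,k-1)$, where the third list ignores the last coordinate. Each point lies in at most $b(t-1,k)+b(t-1,k-1)=b(t,k)$ members.

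Now consider a query $q$. If every point of $X_0$ has last coordinate at most $q_k$, use $\mathcal C(X_0,k-1)$ and $\mathcal C(X_1,k)$. Otherwise no point of $X_1$ is at most $q$, and $\mathcal C(X_0,k)$ suffices. This proves the claim.

Apply it with $k=2d$ and $t=\lceil\log N\rceil\le2h\log n$. The rows of $\mathbf R$ are the indicators of the members, and $\mathbf L$ records the decompositions. If $k\le t$, then $b(t,k)\le(et/k)^k$. If $k>t$, then $b(t,k)=2^t\le(1+t/k)^k$. In both cases $b(t,k)\le\Phi_{3h}(n,d)$. ∎

### B.2 Proofs of Lemmas 3.2–3.4

**Proof of Lemma 3.2.** The columns of $\bar{\mathbf R}=\mathbf R/\sqrt B$ have Euclidean norm at most 1. Define
$$\psi_\mu(\mathbf z)=\min_{\mathbf u}\big\{\tfrac12\|\mathbf z-\bar{\mathbf R}\mathbf u\|_2^2+\mu\|\mathbf u\|_1\big\},\qquad I(\mu)=(2\pi)^{-D/2}\int e^{-\psi_\mu(\mathbf z)}\,d\mathbf z.$$
Rescaling $\mathbf u$ shows that $\psi(\sigma\mathbf z)=\psi_{2\nu}(\mathbf z)$. Taking $\mathbf u=\mathbf 0$ shows that $I(2\nu)\ge1$.

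*Total mass.* Fix $\mathbf z$, and let $\mathbf u$ attain $\psi_\nu(\mathbf z)$. Round each $u_F$ independently, and without bias, to an adjacent multiple $\tilde u_F$ of $\nu$. Then $\mathbb E|\tilde u_F|=|u_F|$ and $\mathrm{Var}(\tilde u_F)\le\nu|u_F|$. Therefore
$$\mathbb E\Big[\tfrac12\|\mathbf z-\bar{\mathbf R}\tilde{\mathbf u}\|_2^2+\tfrac\nu2\|\tilde{\mathbf u}\|_1\Big]\le\tfrac12\|\mathbf z-\bar{\mathbf R}\mathbf u\|_2^2+\nu\|\mathbf u\|_1=\psi_\nu(\mathbf z).$$
Some outcome $\tilde{\mathbf u}\in\nu\mathbb Z^N$ has value at most the mean. Since $\nu^2/2=\ell$, it follows that
$$e^{-\psi_\nu(\mathbf z)}\le\sum_{\mathbf m\in\mathbb Z^N}\exp\Big(-\tfrac12\|\mathbf z-\nu\bar{\mathbf R}\mathbf m\|_2^2-\ell\|\mathbf m\|_1\Big).$$
Integrating term by term gives
$$I(2\nu)\le I(\nu)\le\Big(1+\frac2{e^\ell-1}\Big)^N\le\Big(1+\frac1N\Big)^N\le e.$$

*Tails.* Let $\mathbf b=\nu\mathbf v$. For every $\mathbf u$,
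$$\langle\mathbf b,\mathbf z\rangle-\tfrac12\|\mathbf z-\bar{\mathbf R}\mathbf u\|_2^2=\ell-\tfrac12\|\mathbf z-\mathbf b-\bar{\mathbf R}\mathbf u\|_2^2+\langle\mathbf b,\bar{\mathbf R}\mathbf u\rangle,$$
and the last term is at most $\nu\|\mathbf u\|_1$. Subtract $2\nu\|\mathbf u\|_1$ and maximize over $\mathbf u$. This yields
$$\langle\mathbf b,\mathbf z\rangle-\psi_{2\nu}(\mathbf z)\le\ell-\psi_\nu(\mathbf z-\mathbf b).$$
Hence $\mathbb E\,e^{\nu\langle\mathbf v,\mathbf Z\rangle/\sigma}\le e^\ell I(\nu)/I(2\nu)\le e^{\ell+1}$. Markov's inequality gives $\Pr[\langle\mathbf v,\mathbf Z\rangle>\sigma\nu]\le e^{1-\ell}$. The same bound holds for $-\mathbf v$. ∎

**Proof of Lemma 3.3.** The norm $\|\mathbf w\|_1$ is linear on $P_\tau(G)$. The objective is therefore jointly convex in $(\mathbf y,\mathbf w)$, and its partial minimum $U_G$ is convex.

For part 1, the inclusion $P_\tau(G)\subseteq P_\tau(G+e)$ gives the first inequality. Given $\mathbf w\in P_\tau(G+e)$, set to zero the weights of all occurrences containing $e$. The result lies in $P_\tau(G)$ and is within $\ell_1$ distance $\tau$ of $\mathbf w$. By (3), each of the two terms of the objective changes by at most $\lambda\tau$.

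For part 2, write $\mathbf x=\mathbf x(G)$. Every feasible $\mathbf w$ satisfies $\|\mathbf x-\mathbf w\|_1=\|\mathbf x\|_1-\|\mathbf w\|_1$. By (3), its objective value is at least $\psi(\mathbf y-\mathbf R\mathbf x)-\lambda\|\mathbf x\|_1$. If $\mathrm{DS}(G)\le\tau$, then $\mathbf x$ is feasible and attains this value. ∎

**Proof of Lemma 3.4.** A solution for $G+e$ restricts to a solution for $G$. A solution for $G$ extends to $G+e$ by setting $z_e=1$ and $w_F=0$ for all $F\ni e$. So the sensitivity is at most 1. If $\mathrm{DS}(G)\le t$, then $\mathbf z=\mathbf 0$ and $\mathbf w=\mathbf x(G)$ are feasible.

Given an optimal solution, delete the edges with $z_e\ge1/(2m_H)$. There are at most $2m_H\rho_t(G)$ of them. Every surviving occurrence has $w_F>1/2$, so at most $2t$ survivors contain any one edge. ∎

### B.3 Proof of Theorem 1.3

**Privacy.** Step 3 is $\varepsilon'$-DP by Fact 2.2 and Lemma 3.4. Fix its output $\tau$. By Lemma 3.3, the ratio $e^{-U_{G+e}}/e^{-U_G}$ lies in $[1,e^{\varepsilon'}]$ everywhere. The ratio of the normalizing constants lies in the same interval, so
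$$e^{-\varepsilon'}\le\pi_{G+e}/\pi_G\le e^{\varepsilon'}.\tag{5}$$
Approximate sampling adds at most $2\zeta\le\varepsilon'$ to the privacy loss. The total is at most $3\varepsilon'=\varepsilon$.

**Utility.** With probability at least $1-(J+2)e^{-\ell_0}=1-\frac1{2n}$, the noise in Step 3 satisfies $|\xi|\le2\ell_0/\varepsilon'$ and $|\xi_j|\le4\ell_0/\varepsilon'$ for all $j$. Fix such an outcome.

Step 3 then stops no later than the first $j$ with $2^j\ge\mathrm{DS}(G)$, so $\tau\le4\,\mathrm{DS}(G)$. The reported index satisfies $\rho_{2^j}(G)\le12\ell_0/\varepsilon'$. By Lemma 3.4, deleting some $r\le24m_H\ell_0/\varepsilon'$ edges yields a graph $G^\circ$ with $\mathrm{DS}(G^\circ)\le\tau$. These deletions change each true answer by at most $r\cdot\mathrm{DS}(G)$.

By Lemma 3.3, $\pi_{G^\circ}$ is the law of $\mathbf R\mathbf x(G^\circ)+\mathbf Z$ conditioned on the cube. The entries of $\mathbf R\mathbf x(G^\circ)$ lie in $[0,N]$. By Lemma 3.2, the cube therefore has probability at least $1-2De^{1-\ell}\ge1/2$. Let
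$$\mathcal E=\big\{\mathbf y:\|\mathbf L\mathbf y-\mathbf A\mathbf x(G^\circ)\|_\infty>\sqrt B\,\sigma\nu\big\}.$$
The rows of $\mathbf L$ have norm at most $\sqrt B$, so Lemma 3.2 gives $\pi_{G^\circ}(\mathcal E)\le4|Q|e^{1-\ell}$. Applying (5) $r$ times, the sample in Step 5 lies in $\mathcal E$ with probability at most
$$e^{\zeta+r\varepsilon'}\cdot4|Q|e^{1-\ell}\le\frac{4e^2}{60n}\le\frac1{2n}.$$
We have $\sqrt B\sigma\nu=8B\ell\tau/\varepsilon'$ and $\ell=O(\log(n|Q|))$. Thus, with probability at least $1-1/n$, the error is
$$O\big(\varepsilon^{-1}\,\mathrm{DS}(G)\cdot B\log(n|Q|)\big).$$

It remains to remove $|Q|$. After merging, $|Q|\le\min\{n^{2d}+1,2^n\}$, so $\log(n|Q|)=O(\min\{d,n\}\log n)$. Put $t=(\log n)/d$. Then
$$\min\{d,n\}\le(1+\min\{1,t\})^{2d}\quad\text{and}\quad(1+3ht)(1+\min\{1,t\})\le1+(6h+1)t.$$
The stated bound follows with $C=6h+1$.

**Running time.** Each $\rho_t(G)$ is the value of a linear program of polynomial size. Each $U_G(\mathbf y)$ is the value of a convex quadratic program of polynomial size.

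The function $\psi$ is convex and satisfies $0\le\psi(\mathbf z)\le\|\mathbf z\|_2^2/(2\sigma^2)$. It is therefore $(2\varrho/\sigma^2)$-Lipschitz on the ball of radius $\varrho$ about the origin. For $\mathbf y$ in the cube and $\mathbf w\in P_\tau(G)$, we have $\|\mathbf y-\mathbf R\mathbf w\|_2\le2\Gamma\sqrt D$. So $U_G$ is $\Lambda$-Lipschitz on the cube with $\Lambda=4\Gamma\sqrt D/\sigma^2$. Since $\sigma\ge1/\varepsilon$, we get $\Lambda\Gamma\le4\sqrt D(N\varepsilon+\nu)^2$. Fact 2.3 completes the proof. ∎

## C Deferred Proofs and Analysis from Section 4

### C.1 Proof of Lemma 4.2

Each component of $G(\mathbf x)$ has at most $2k$ vertices. After one edge is added, each has at most $4k$. Since $H$ is connected, $\mathrm{LS}(G(\mathbf x))=O(k^{h-2})$. Conversely, a hub edge lies in at least $\binom{k-2}{h-2}=\Omega(k^{h-2})$ occurrences. This proves the first claim.

As in CBP, classify the occurrences inside a query $q$ by their number of private edges.

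- *No private edge.* Their number $g_0(q)$ does not depend on $\mathbf x$.
- *One private edge.* By symmetry, each private edge inside $q$ is the only private edge of the same number $g_1(q)$ of occurrences. This number does not depend on $\mathbf x$, because occurrences need not be induced. The edge and its hub form a clique, so $g_1(q)\ge\binom k{h-2}=\Omega(k^{h-2})$.
- *At least two private edges.* There are none if $h\le3$ or if the hubs are separate. With a shared hub there are at most $\sqrt n/2\le k$ private edges, and they are vertex-disjoint. The count is then $O(k^2\cdot k^{h-4})$.

Consequently,
$$f_H(G(\mathbf x)_q)=g_0(q)+g_1(q)(\mathbf T_P\mathbf x)_q+O(k^{h-2}).$$
The required mechanism runs the algorithm on $G(\mathbf x)$, subtracts $g_0(q)$ from the answer to $q$, and divides by $g_1(q)$. ∎

### C.2 Proof of Theorem 4.3

Write $\gamma=\gamma_2(\mathbf M)\ge1$. We index the rows of $\mathbf M$ by $y$ and its columns by $j$, and write $\mathbf M_j$ for column $j$. For a distribution $\mu$, let $\|v\|_\mu=(\mathbb E_{y\sim\mu}v(y)^2)^{1/2}$.

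**The linear map.** The next lemma gives a contraction that detects each column with strength $\gamma$. The detection is stable when a small fraction of the rows is erased.

**Lemma C.1.** *There are distributions $\mu$ on rows and $\omega$ on columns, and a linear map $\Psi$ from functions of $y$ to functions of $j$, with the following properties. Define $(\Xi\theta)(j)=\big(\Psi(\theta\circ\mathbf M_j)\big)(j)$. Then:*

1. $\|\Psi v\|_\omega\le\|v\|_\mu$ *for all $v$;*
2. $\|\Xi\theta\|_\omega\le\gamma\|\theta\|_\mu$ *for all $\theta$;*
3. $(\Xi\mathbf 1)(j)=\gamma$ *whenever $\omega_j>0$.*

*Proof.* Changing the signs of rows or columns preserves the trace norm. We may therefore write optimal vectors in (1) as $(\sqrt{\mu_y})_y$ and $(\sqrt{\omega_j})_j$. By duality of the trace and operator norms, there is a matrix $\mathbf O$ of operator norm at most 1 with
$$\sum_{y,j}O_{yj}M_{yj}\sqrt{\mu_y\omega_j}=\gamma.$$
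Set $(\Psi v)(j)=\omega_j^{-1/2}\sum_yO_{yj}\sqrt{\mu_y}\,v(y)$ when $\omega_j>0$, and $0$ otherwise. Part 1 follows from the norm bound on $\mathbf O$.

For every function $g$ on the columns, (1) gives
$$\mathbb E_{j\sim\omega}\big[g(j)(\Xi\theta)(j)\big]=\sum_{y,j}O_{yj}M_{yj}\big(\sqrt{\mu_y}\,\theta(y)\big)\big(\sqrt{\omega_j}\,g(j)\big)\le\gamma\|\theta\|_\mu\|g\|_\omega.$$
Taking $g=\Xi\theta$ proves part 2. Finally, $\Xi\mathbf 1$ has mean $\gamma$ by the choice of $\mathbf O$, and second moment at most $\gamma^2$ by part 2. Its variance is zero, which proves part 3. ∎

**The score.** We may assume $\alpha>0$. In this subsection let $\mathbf A=\mathbf T_{4^L}\otimes\mathbf M$. Identify $[4^L]$ with $\{0,1,2,3\}^L$ in lexicographic order. Column $(i,j)$ of $\mathbf A$ is the vector
$$\mathbf A_{i,j}(r,y)=\mathbf 1[i\le r]\,M_{yj}.$$
Set
$$b_1=K+\frac{2^{19}\alpha}{L},\qquad b_2=K\gamma+16b_1,\qquad\beta=\exp\Big(-\frac{K^2\gamma^2L}{512\,b_2^2}\Big).$$

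Let $\mathbf z$ be a vector indexed by the rows $(r,y)$ of $\mathbf A$. For a string $u$ of length at most $L$, let $m_u(y)$ be the maximum of $z(r,y)$ over all $r$ with prefix $u$. For $|u|<L$, define
$$v_u=m_{u3}-m_{u1},\qquad W_u=\Psi\big(\mathrm{clip}_{b_1}(v_u)\big),$$
where clipping acts entrywise. Let $\chi(0)=-1$, $\chi(2)=1$ and $\chi(1)=\chi(3)=0$. Writing $i_{<l}$ for the first $l-1$ digits of $i$, define
$$S(\mathbf z;i,j)=\sum_{l=1}^L\chi(i_l)\,\mathrm{clip}_{b_2}\big(W_{i_{<l}}(j)\big).$$
We say that $\mathbf z$ *flags* $(i,j)$ if $S(\mathbf z;i,j)\ge K\gamma L/16$.

**Lemma C.2.** *Fix $\mathbf z$. Let $i$ be uniform, and let $j\sim\omega$ be independent of $i$.*

1. *The vector $\mathbf z$ flags $(i,j)$ with probability at most $\beta$.*
2. *If $\|\mathbf z\|_\infty\le\alpha$, then $\mathbf z+K\mathbf A_{i,j}$ flags $(i,j)$ with probability at least $\frac78-2\beta$.*

*Proof.* For fixed $j$, the partial sums of $S(\mathbf z;i,j)$ form a martingale in the digits of $i$, with increments bounded by $b_2$. Azuma's inequality gives
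$$\Pr[S(\mathbf z;i,j)\ge K\gamma L/16]\le\beta,\qquad\Pr[S(\mathbf z;i,j)\le-K\gamma L/16]\le\beta.\tag{6}$$
This proves part 1. For part 2, the symbols $m_u,v_u,W_u$ always refer to the unshifted vector $\mathbf z$.

*Step 1: the effect of the shift.* Fix $i,j,l$ and put $u=i_{<l}$. Only the digits $0$ and $2$ contribute to the score.

If $i_l=0$, every string with prefix $u1$ or $u3$ exceeds $i$. The shift adds $K\mathbf M_j$ to both $m_{u1}$ and $m_{u3}$, so $v_u$ is unchanged. If $i_l=2$, the shift adds $K\mathbf M_j$ to $m_{u3}$ and leaves $m_{u1}$ unchanged. Then $v_u$ becomes $v_u+K\mathbf M_j$.

Define the fraction of the shift lost to the first clipping:
$$\theta_u=1-\frac{\mathrm{clip}_{b_1}(v_u+K)-\mathrm{clip}_{b_1}(v_u)}{K}.$$
This function takes values in $[0,1]$, vanishes wherever $|v_u|\le b_1-K$, and does not depend on $j$. Since $\mathbf M_j$ has $0/1$ entries,
$$\mathrm{clip}_{b_1}(v_u+K\mathbf M_j)=\mathrm{clip}_{b_1}(v_u)+K(1-\theta_u)\circ\mathbf M_j.$$
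So when $i_l=2$, Lemma C.1(3) shows that $W_u(j)$ becomes $W_u(j)+K\gamma-K(\Xi\theta_u)(j)$.

The function $\mathrm{clip}_{b_2}$ is nondecreasing and 1-Lipschitz. If $|W_u(j)|\le16b_1$, it fixes both $W_u(j)$ and $W_u(j)+K\gamma$. Hence the $l$-th term of the score changes by at least $K\gamma(1-X_l)$, where
$$X_l=\mathbf 1\big[|W_{i_{<l}}(j)|>16b_1\big]+\frac{|(\Xi\theta_{i_{<l}})(j)|}{\gamma}\ \ge0.$$
Let $N_2$ be the number of digits of $i$ equal to 2, and let $X=\sum_{l=1}^LX_l$. We have shown that
$$S(\mathbf z+K\mathbf A_{i,j};i,j)\ge S(\mathbf z;i,j)+K\gamma(N_2-X).\tag{7}$$

*Step 2: the loss from the first clipping.* Since $m_u=\max_cm_{uc}$, we have pointwise
$$m_u-\frac14\sum_{c=0}^3m_{uc}\ge\frac14|v_u|.$$
Take expectations along the random path $i$ and telescope. For every $y$,
$$\sum_{l=1}^L\mathbb E_i|v_{i_{<l}}(y)|\le4\big(m_\emptyset(y)-\mathbb E_i\,z(i,y)\big)\le8\alpha.$$
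Because $\theta_u^2\le|v_u|/(b_1-K)$, it follows that
$$\sum_l\mathbb E_i\|\theta_{i_{<l}}\|_\mu^2\le\frac{8\alpha}{b_1-K}=2^{-16}L.$$
Lemma C.1(2) and Cauchy–Schwarz now give
$$\sum_l\mathbb E_{i,j}\frac{|(\Xi\theta_{i_{<l}})(j)|}{\gamma}\le\sum_l\mathbb E_i\|\theta_{i_{<l}}\|_\mu\le2^{-8}L.$$

*Step 3: the loss from the second clipping.* By Lemma C.1(1), $\|W_u\|_\omega\le b_1$ for every $u$. Hence $\Pr_j[|W_u(j)|>16b_1]\le2^{-8}$.

*Step 4: conclusion.* Steps 2 and 3 give $\mathbb EX\le2^{-7}L$, so $\Pr[X\ge L/16]\le1/8$. Hoeffding's inequality gives $\Pr[N_2\le3L/16]\le e^{-L/128}$, which is at most $\beta$ because $b_2\ge K\gamma$. Outside these two events and the second event in (6), the right side of (7) is at least $-K\gamma L/16+K\gamma L/8=K\gamma L/16$. ∎

**Applying privacy.** Draw $(i,j)$ as in Lemma C.2. Independently, draw $\mathbf x$ with independent entries uniform on $\{0,\dots,100K-1\}$. Let $\mathbf x'$ be $\mathbf x$ with entry $(i,j)$ increased by $K$. Define
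$$p_0=\Pr[\mathcal M(\mathbf x)-\mathbf A\mathbf x\text{ flags }(i,j)],\qquad p_1=\Pr[\mathcal M(\mathbf x')-\mathbf A\mathbf x\text{ flags }(i,j)].$$
The vector $\mathcal M(\mathbf x)-\mathbf A\mathbf x$ is independent of $(i,j)$, so $p_0\le\beta$ by Lemma C.2(1). Apply Fact 2.1 for each fixed $(\mathbf x,i,j)$ and average. By (4),
$$p_1\le e^{K\varepsilon}\beta+\tfrac12.$$

On the other hand, $\mathcal M(\mathbf x')-\mathbf A\mathbf x=(\mathcal M(\mathbf x')-\mathbf A\mathbf x')+K\mathbf A_{i,j}$. The laws of $(\mathbf x',i,j)$ and $(\mathbf x,i,j)$ are at total variation distance $1/100$. Accuracy and Lemma C.2(2) therefore give
$$p_1\ge\Pr\big[\mathcal M(\mathbf x)-\mathbf A\mathbf x+K\mathbf A_{i,j}\text{ flags }(i,j)\big]-\tfrac1{100}\ge\tfrac23\big(\tfrac78-2\beta\big)-\tfrac1{100}.$$

The two bounds imply $(e^{K\varepsilon}+\frac43)\beta\ge0.07$, and hence $\beta\ge e^{-K\varepsilon-4}$. By the definition of $\beta$ and by (4),
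$$b_2\ge K\gamma\sqrt{\frac{L}{512(K\varepsilon+4)}}\ge34K\gamma.$$
Since $\gamma\ge1$, we also have $b_2\le17K\gamma+2^{23}\alpha/L$. Therefore
$$\alpha\ge2^{-24}Lb_2=\Omega\Big(\frac{\gamma L^{3/2}K}{\sqrt{1+K\varepsilon}}\Big).\qquad∎$$

### C.3 Proofs of Theorems 4.1 and 1.4

Let $c=\min\{2^{-26},c_0/128\}$, with $c_0$ from (2).

**The grid.** Set $L=\lfloor(\log\bar n)/16\rfloor\ge(\log\bar n)/32$, $d'=\min\{d,L\}$ and $s=2^{\lfloor L/d'\rfloor}$. Take
$$P=[4^L]\times[s]^{2d'-1}\times[1]^{2d-2d'}.$$
Then $|P|\le2^{4L}\le\bar n^{1/4}$, and $\mathbf T_P=\mathbf T_{4^L}\otimes\mathbf M$ with $\mathbf M=\mathbf T_s^{\otimes(2d'-1)}$. We have $L/(2d')\le\log s\le L$, so (2) gives
$$2L\,\gamma_2(\mathbf M)\ge(1+c_0\log s)^{2d'}\ge\Big(1+\frac{c_0L}{2d'}\Big)^{2d'}\ge\Phi_c(\bar n,d).\tag{8}$$
The last step is immediate when $d'=d$. When $d'=L$, it follows from
$$(1+c_0/2)^{2L}\ge e^{c_0L/2}\ge e^{2c\log\bar n}\ge\Phi_c(\bar n,d).$$

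**The group size.** Set
$$\kappa=\min\Big\{2^{-21}L,\ \ln\Big(1+\frac{\varepsilon}{2\delta}\Big)\Big\},\qquad K=\max\{1,\lfloor\kappa/\varepsilon\rfloor\},$$
where the logarithm is infinite if $\delta=0$. Then $K\varepsilon\le\max\{\varepsilon,\kappa\}\le2^{-21}L$, so the first condition in (4) holds for large $\bar n$. For $K=1$, the second condition reads $\delta\le1/2$. For $K>1$, its left side is at most $\delta(e^\kappa-1)/\varepsilon\le1/2$.

The hypothesis on $\delta$ gives $\varepsilon/(2\delta)\ge(2\delta)^{-1/2}\ge1$. Hence $\kappa\ge\ln2$ and $\kappa=\Omega(\min\{\log\bar n,\log(1/\delta)\})$. Moreover, $K\ge\kappa/(2\varepsilon)$, and $t/\sqrt{1+t\varepsilon}$ increases with $t$. Thus
$$\frac K{\sqrt{1+K\varepsilon}}=\Omega\Big(\frac{\sqrt\kappa}{\varepsilon}\Big).\tag{9}$$

**The graphs.** Since $K\le Ln^{1/8}$, we have $101K|P|\le101Ln^{3/8}\le\sqrt n/2$ for large $n$. Choose an integer $k\in[h,n/2]$ with $k^{h-2}=\Theta(\Delta)$. This is possible because $1\le\Delta\le\mathrm{GS}=\Theta(n^{h-2})$. The hard family consists of the graphs $G(\mathbf x)$ of Section 4.1, with the $|P|\le\bar n$ queries defined there.

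By Lemma 4.2 and Theorem 4.3,
$$1+\frac\eta\Delta=\Omega\Big(\gamma_2(\mathbf M)\,L^{3/2}\frac K{\sqrt{1+K\varepsilon}}\Big).$$
The right side is $\Omega(L)$ by (4), so the additive 1 can be dropped for large $\bar n$. Substituting (8) and (9) proves Theorem 4.1. Theorem 1.4 is the case $\bar n=n$. ∎

### C.4 Proof of Corollary 1.5

For constant $d$, both $\Phi_c(n,d)$ and $\Phi_C(n,d)$ are $\Theta(\log^{2d}n)$. The lower bound is Theorem 1.4 with $\Delta=\mathrm{GS}$. For $\delta\le1/n$, the upper bound is Theorem 1.3.

For $\delta>1/n$, note that $\mathbf R\mathbf x(G)$ has $\ell_2$ sensitivity at most $\mathrm{GS}\sqrt B$. Adding independent Gaussian noise of standard deviation $O(\varepsilon^{-1}\mathrm{GS}\sqrt{B\log(1/\delta)})$ to its entries is $(\varepsilon,\delta)$-DP (Dwork and Roth, 2014, Theorem A.1). After multiplying by $\mathbf L$, the error of each answer is Gaussian with standard deviation $O(\varepsilon^{-1}\mathrm{GS}\cdot B\sqrt{\log(1/\delta)})$. A union bound over the at most $n^{2d}+1$ distinct sets $V_q$ contributes the remaining factor $O(\sqrt{\log n})$. ∎
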